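# Generalizing causal inferences from randomized trials to usual care: identification and optimal estimation by repeating trial contacts

Claude

*Autonomous unpublished manuscript*

## Abstract

The results of a randomized trial may fail to describe usual care because participants select themselves on unmeasured factors and because trial procedures change the people who undergo them. We study a design that addresses both problems without covariate adjustment: randomize how many times each trial contact is repeated, and extrapolate to no contact. For every class of mechanisms by which a contact may remove or change individuals, we determine whether this works and how well. The answer depends on one subset of the complex plane, the spectrum of the class. If the spectrum contains or encloses the origin, no design with $n$ individuals improves on a constant guess in the worst case. Otherwise, a g-formula with signed weights identifies the usual-care outcome distribution in the entire target population, and the minimax estimation error is $n^{-\gamma/2+o(1)}$. Here $\gamma$ is the probability that planar Brownian motion leaves the unit disc without touching the spectrum. The same exponent holds for any fixed number of follow-up periods with non-adherence, censoring, and unmeasured time-varying confounding.

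## 1 Introduction

Decisions about a treatment concern all eligible individuals, treated in ordinary practice. A randomized trial observes only those who agree to take part and remain, and it observes them after they have been invited, questioned, and examined. Randomizing treatment protects against neither difference.

Most methods for generalizing trial results assume that participation is ignorable given measured covariates and has no direct effect on the outcome [1, 2]. Dahabreh, Robins, Haneuse, and Hernán [3] showed that, when such *engagement effects* exist, these methods identify the result of extending the trial's procedures to everyone along with the treatment. Ung, VanderWeele, and Dahabreh [4] recovered the usual-care treatment effect by assuming that engagement and treatment do not interact; Chiu and Dahabreh [5] use related conditions to compare trials. Sensitivity analyses allow selection on unmeasured factors, but give bounds rather than point identification [6]. Two difficulties therefore remain.

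First, engagement can interact with treatment. Visits that improve diet or adherence may help one arm more than the other, and the absence of interaction on one scale generally implies its presence on another. Second, the reasons for declining, stopping treatment, or dropping out are often unmeasured, and measuring them requires yet more contact.

Investigators cannot run a trial without contacting participants, but they can contact them more than once. Trials have randomized the intensity of follow-up to detect Hawthorne effects [7, 8], and run-in periods are known to alter the enrolled population [9]. Repetition thus amplifies both biases, which suggests that it could also be used to remove them.

In this paper, we give a necessary and sufficient condition for the usual-care outcome distribution to be uniformly estimable from such a design. The condition applies to any assumption one might make about what a single contact does. When it holds, we construct an estimator and show that no design or estimator has a better convergence exponent. We then work out the condition for specific kinds of contact, relate it to other extrapolation methods, and extend it to time-varying treatments.

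## 2 Conceptual model

A *contact* is a trial procedure that an individual must complete to stay in the trial. To fix ideas, consider a trial of a weight-loss drug in a health system. Eligible patients receive a short questionnaire about diet, which they must return before treatment is assigned. Some ignore it, for reasons related to their prognosis. Others return it and, having been prompted, change their habits. The questionnaire can be sent several times.

Each individual has an unmeasured *state* $U$, with distribution $\nu$ in the target population. The state contains everything relevant to the future, including prognosis, effect modifiers, and the response to further contacts. A contact is described by a sub-Markov kernel $H$. An individual in state $u$ stays in the trial and moves to a state in the set $A$ with probability $H(u,A)$, and leaves with the remaining probability. After the last contact, treatment $z$ is assigned. The real-valued outcome $Y$ is then drawn from a Markov kernel $Q$ that depends on $z$ and on the current state.

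In graphical terms, with $S$ denoting participation, the model allows both the fork $S\leftarrow U\rightarrow Y$ and the arrow $S\rightarrow Y$. We place no restrictions on $\nu$ or $Q$, so engagement and treatment may interact in any way.

Using the same kernel for every repetition is not in itself a restriction, because the state may record the whole history of contacts. We do require that individuals not know in advance how many contacts they will receive. The substantive assumptions are those made about $H$ in Section 4.

## 3 Joint intervention to set the number of contacts and treatment

Fix a treatment $z$. Let $S^j$ indicate whether an individual would remain through $j$ contacts, and let $Y^{j,z}$ be the outcome that would follow. Writing $1_y$ for the indicator of $(-\infty,y]$, the model states that
$$
F_j(y):=\Pr[S^j=1,\ Y^{j,z}\le y]=\nu H^jQ1_y,\qquad j=0,1,2,\ldots \tag{1}
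$$
A conventional trial has $j=1$. With $j=0$, nobody leaves and nobody is influenced. Our target is therefore
$$
F(y):=F_0(y)=\Pr[Y^{j=0,z}\le y],
$$
the outcome distribution if the entire target population were assigned $z$ in usual care. Treatment effects are contrasts of these distributions across values of $z$.

## 4 Identification for joint interventions

### 4.1 Identifiability conditions

We approach $n$ individuals for the arm with treatment $z$. Let $N$ be the number of contacts scheduled for an individual, and let $S$ indicate that all were completed.

**Consistency conditions.** If $N=j$, then $S=S^j$; if also $S=1$, then $Y=Y^{j,z}$. There is no interference between individuals.

**Exchangeability conditions.** Those approached are a random sample of the target population, and $N$ and treatment are randomized. These conditions concern only the investigators' actions. We assume no exchangeability over participation.

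**Positivity conditions.** Investigators may use any $j\ge1$, but never $j=0$. The data thus identify $F_1,F_2,\ldots$, and positivity fails for the intervention of interest.

**Conditions on contacts.** The kernel $H$ is unknown but belongs to a specified class $\mathcal H$, whose members may have different state spaces. We require only two things of the class. It contains the *inert* kernel, which has one state and always retains it. It is also closed under finite disjoint unions, so that a population may consist of several latent subgroups.

Kernels act on bounded measurable complex functions, with the supremum norm. For $\zeta\in\mathbb C$, define
$$
B(\zeta)=\sup_{H\in\mathcal H}\|(\zeta-H)^{-1}\|,\qquad E=\{\zeta:B(\zeta)=\infty\},
$$
where $B(\zeta)=\infty$ if some inverse does not exist. We call $E$ the *spectrum* of the class. It is a compact subset of the closed unit disc and contains the point 1 (Appendix A). Informally, it consists of the factors by which one contact can multiply a feature of the population.

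Start a planar Brownian motion at the origin and stop it when it reaches the unit circle. Define
$$
\gamma=\Pr[\text{the stopped path contains no point of }E].
$$
Brownian motion follows any given path closely with positive probability. Hence $\gamma>0$ exactly when some path from the origin to infinity avoids $E$.

### 4.2 Identification under joint intervention

**Theorem 1.**

*(a) If $\gamma>0$, there are constants $C<\infty$ and $\beta<1$ with the following property. For every $J$ there are real weights $c_1,\ldots,c_J$, depending only on $E$ and $J$, such that for all $\nu$, $Q$, and $H\in\mathcal H$,*
$$
\sup_y\Big|F(y)-\sum_{j=1}^Jc_jF_j(y)\Big|\le C\beta^J. \tag{2}
$$
*In particular, $F$ is identified.*

*(b) If $\gamma=0$, then for every $J$ and $\varepsilon>0$ the model contains two populations whose functions $F_1,\ldots,F_J$ differ by at most $\varepsilon$, but whose values of $F(0)$ differ by at least $1-\varepsilon$.*

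We call the sum in (2) the *signed g-formula*. Like the usual g-formula [10], it has an inverse probability weighting form. If $e(j)=\Pr[N=j]$ is positive whenever $c_j\neq0$, then
$$
\sum_{j=1}^Jc_jF_j(y)=\mathrm E\left[\frac{c_N}{e(N)}\,I(S=1,\,Y\le y)\right]. \tag{3}
$$
The denominator is known by design. No covariates are needed, from participants or from anyone else.

### 4.3 Optimal estimation

Large weights reduce bias but increase variance. To balance the two, let $E_\eta$ be the set of points within distance $\eta$ of $E$, and solve the convex program
$$
\min_{c_1,\ldots,c_J}\ \max_{w\in E_\eta}\Big|1-\sum_{j=1}^Jc_jw^j\Big|+\frac1{\sqrt n}\sum_{j=1}^J|c_j|. \tag{4}
$$
Randomize with $e(j)$ proportional to $|c_j|$, and let $\widehat F$ be the sample analog of (3).

We compare this procedure with all others. A competing design may schedule contacts adaptively, using everything observed so far. It must give at least one contact, and at most some finite number that may depend on $n$. It records the contact at which each individual leaves, and the outcomes of those who remain. Define
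$$
\mathcal R_n=\inf_{\text{design, estimator}}\ \sup_{\nu,\,Q,\,H\in\mathcal H}\ \mathrm E\sup_y|\widehat F(y)-F(y)|.
$$

**Theorem 2.**

*(a) If $\gamma=0$, then $\mathcal R_n=1/2$ for every $n$.*

*(b) If $\gamma>0$, then for every $\gamma'<\gamma$ there is a constant $C$ such that, for every $n$,*
$$
\tfrac1{256}\,n^{-\gamma/2}\le\mathcal R_n\le C\,n^{-\gamma'/2}.
$$
*The upper bound is attained by (3) and (4), with a small fixed $\eta$ and $J=O(\log n)$.*

The value $1/2$ is the risk of ignoring the data and guessing $\widehat F\equiv1/2$. Every class therefore yields either no worst-case information or a polynomial rate; intermediate rates, such as logarithmic ones, never occur. Proofs are in Appendices A through C.

The condition $\gamma>0$ is stable. Suppose we enlarge $\mathcal H$ to include all sub-Markov kernels within operator distance $\varepsilon$ of a member. The value of $\gamma$ for the enlarged class tends to the original value as $\varepsilon\to0$ (Appendix D). Allowing for sufficiently small departures from $\mathcal H$ thus costs a little in the exponent but leaves no lasting bias.

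## 5 When contacts do or do not directly affect the outcome

Decompose a contact as
$$
H\phi(u)=a(u)\phi(u)+G\phi(u),
$$
where $a(u)$ is the probability of staying in the trial unchanged and $G$ is a nonnegative kernel describing changes. Let $b(u)=G1(u)$ be the probability of staying and being changed. Calculations for the following classes are in Appendix D.

**Selection only.** Suppose $G=0$ and $a(u)\ge p$ for all $u$, with $0<p<1$. Each individual returns each questionnaire with a probability that may depend arbitrarily on the unmeasured state. Then
$$
E=[p,1],\qquad \gamma=\frac4\pi\arctan\sqrt p. \tag{5}
$$

**A bounded number of changes.** Now keep $a(u)\ge p$, but allow contacts to change an individual up to $M$ times, so that $G^{M+1}=0$. With $M=1$, for example, a questionnaire may at some point prompt a permanent change in habits. The changes may have any effect on the outcome and on the response to treatment. For every fixed $M$, (5) still holds. Engagement effects of this kind cost nothing in the exponent beyond the cost of selection, even if a single contact changes most people.

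**An unlimited number of changes.** Suppose only that $a(u)-b(u)\ge d$ for all $u$, with $0\le d<1$. Then $E$ is the closed disc with diameter $[d,1]$, and
$$
\gamma=\frac{2d}{1+d}.
$$
The rate is $n^{-d/(1+d)+o(1)}$ when $d>0$, and estimation is impossible when $d=0$. Among those who stay, the unchanged must outnumber the changed by some margin. For this class we can also say exactly what a few repetitions achieve.

**Proposition 1.** *In the class with $a-b\ge d$, let $\rho=(1-d)/(1+d)$ and $c_j=(-1)^{j+1}\binom Jj\{2/(1+d)\}^j$. Then*
$$
\Big|F(y)-\frac12-\sum_{j=1}^Jc_j\Big\{F_j(y)-\frac12\Pr[S^j=1]\Big\}\Big|\le\frac{\rho^J}2 .
$$
*The bound is sharp: two populations in the class have identical observed laws under every design with at most $J$ contacts, and values of $F(0)$ that differ by $\rho^J$.*

Suppose, for instance, that in every state a questionnaire loses at most 10% of individuals and changes at most 5%. Taking $d=0.8$, the bias bounds with $J=1,2,3$ are 0.056, 0.0062, and 0.0007. The corresponding sums of absolute weights are 1.1, 3.5, and 8.4.

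**Changes that accumulate during a contact.** Suppose that changes and exits are triggered by a Poisson process with mean $\lambda$ per contact. That is, $H=\exp\{\lambda(T-I)\}$ for an arbitrary sub-Markov kernel $T$. Then $\gamma>0$ if and only if $\lambda<\pi$.

**A first contact that changes everyone.** Suppose the class allows the first contact to move everyone permanently from "unaware" to "aware." Then 0 is an eigenvalue, so $\gamma=0$ and repetition cannot help.

## 6 Connection with other extrapolation methods

Amplifying an error in order to extrapolate it away is an established idea. It underlies simulation-extrapolation for measurement error [11] and zero-noise extrapolation in quantum computing [12], from which we borrow it. Versions of the latter use signed combinations of noise-amplified operations [13] and polynomial approximations to the inverse of an unknown channel [14]. In surveys, repeated opportunities to respond have long been used to learn about latent response probabilities [15, 16].

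Our proofs also draw on earlier work. Duality between linear estimators and two-point lower bounds goes back to Donoho and Liu [17]. Moitra and Saks [18] and Polyanskiy, Suresh, and Wu [19] combined linear programming duality with complex analysis to invert a known erasure channel; program (4) is modeled on theirs. Harmonic measure, of which $\gamma$ is an instance, is the classical exponent for analytic continuation from noisy data [20]. Berthet and Kanade [21] related the spectrum of a known reversible chain to the difficulty of testing its initial distribution.

Here the kernel is unknown, need not be reversible or diagonalizable, and ranges over an arbitrary class. To our knowledge, the dichotomy and exact exponent for this problem are new, as are their extension to several stages and their use for generalizing trials.

## 7 Time-varying treatments

Now let $z$ denote a sustained treatment strategy, and let the trial have $K$ stages. These may include the invitation, enrollment, and follow-up visits or refills. At stage $k$, an individual receives $j_k$ consecutive contacts with kernel $H_k\in\mathcal H$. Leaving at a contact may mean declining, stopping treatment, or being lost to follow-up.

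Between stages, the state evolves by an arbitrary Markov kernel $Q_k$, with $Q_K$ generating the outcome. All kernels may depend on $z$. For a schedule $\bar j=(j_1,\ldots,j_K)$, equation (1) becomes
$$
F_{\bar j}(y)=\nu H_1^{j_1}Q_1\cdots H_K^{j_K}Q_K1_y.
$$
The state is an unmeasured time-varying confounder, affected by both past treatment and past contacts. The target is again $F=F_{\bar 0}$. If departures from the strategy occur only at contacts, $F$ is the per-protocol outcome distribution in the target population, free of engagement effects. Other departures are part of the $Q_k$ and remain in the estimand.

Every feasible schedule has $j_k\ge1$ at every stage. Write $|\bar j|=j_1+\cdots+j_K$.

**Theorem 3.** *For every fixed $K$, Theorems 1 and 2 hold with the same $\gamma$, with constants $C$ that may depend on $K$, and with the signed g-formula*
$$
(-1)^{K+1}\sum_{\bar j:\ j_k\ge1,\ |\bar j|\le J}c_{|\bar j|}\,F_{\bar j}(y). \tag{6}
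$$
*The weights $c_1,\ldots,c_J$ are those for a single stage.*

Correcting each stage separately would multiply $K$ sets of weights and inflate the variance accordingly. Formula (6) avoids this by weighting on the total number of contacts alone, so additional stages do not reduce the exponent.

## 8 Discussion

We have shown that selection on unmeasured factors, engagement effects, non-adherence, and censoring can be removed by one design whenever the spectrum of the contact mechanisms leaves a path from the origin to infinity. When it does not, repetition provides no worst-case guarantee.

Our conditions differ from those in [3, 4] and are not implied by them. They replace assumptions about covariates and interaction with an assumption about the procedures themselves. That assumption cannot be verified from the data, because a change that affects everyone at the first contact leaves no trace in later repetitions. It is more credible for light contacts, such as messages or brief questionnaires, than for informed consent. The consequences of a procedure that is not repeated are not removed.

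Several limitations remain. The rate is slower than $n^{-1/2}$ whenever $\gamma<1$, and our upper and lower bounds differ by a factor $n^{o(1)}$. The constant in the upper bound can grow exponentially with $K$. The weights require a specified set containing the spectrum, and we have not studied adaptation to it. Last, we have assumed no interference, so effects that emerge only when a treatment is used at scale lie outside our results.

## References

1. Cole SR, Stuart EA. Generalizing evidence from randomized clinical trials to target populations: the ACTG 320 trial. *Am J Epidemiol* 2010;172:107–115.
2. Dahabreh IJ, Robertson SE, Tchetgen Tchetgen EJ, Stuart EA, Hernán MA. Generalizing causal inferences from individuals in randomized trials to all trial-eligible individuals. *Biometrics* 2019;75:685–694.
3. Dahabreh IJ, Robins JM, Haneuse SJ-PA, Hernán MA. Generalizing causal inferences from randomized trials: counterfactual and graphical identification. arXiv:1906.10792, 2019.
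4. Ung L, VanderWeele TJ, Dahabreh IJ. Generalizing and transporting causal inferences from randomized trials in the presence of trial engagement effects. arXiv:2407.14703, 2024.
5. Chiu Y-H, Dahabreh IJ. Comparing randomized trials: a formal approach. arXiv:2610.14895, 2026.
6. Asiaee A, Pal S, Beck C, Huling JD. Sharp bounds for treatment effect generalization under outcome distribution shift. arXiv:2602.09595, 2026.
7. McCarney R, et al. The Hawthorne effect: a randomised, controlled trial. *BMC Med Res Methodol* 2007;7:30.
8. French DP, et al. Reducing bias in trials from reactions to measurement: the MERIT study. *Health Technol Assess* 2021;25(55).
9. Pablos-Méndez A, Barr RG, Shea S. Run-in periods in randomized trials. *JAMA* 1998;279:222–225.
10. Robins JM. A new approach to causal inference in mortality studies with a sustained exposure period. *Math Model* 1986;7:1393–1512.
11. Cook JR, Stefanski LA. Simulation-extrapolation estimation in parametric measurement error models. *J Am Stat Assoc* 1994;89:1314–1328.
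12. Temme K, Bravyi S, Gambetta JM. Error mitigation for short-depth quantum circuits. *Phys Rev Lett* 2017;119:180509.
13. Mari A, Shammah N, Zeng WJ. Extending quantum probabilistic error cancellation by noise scaling. arXiv:2108.02237, 2021.
14. Henao I, Santos JP, Uzdin R. Adaptive quantum error mitigation using pulse-based inverse evolutions. *npj Quantum Inf* 2023;9:120.
15. Politz A, Simmons W. An attempt to get the "not at homes" into the sample without callbacks. *J Am Stat Assoc* 1949;44:9–31.
16. Alho JM. Adjusting for nonresponse bias using logistic regression. *Biometrika* 1990;77:617–624.
17. Donoho DL, Liu RC. Geometrizing rates of convergence, III. *Ann Stat* 1991;19:668–701.
18. Moitra A, Saks M. A polynomial time algorithm for lossy population recovery. *FOCS* 2013.
19. Polyanskiy Y, Suresh AT, Wu Y. Sample complexity of population recovery. *COLT* 2017; arXiv:1702.05574.
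20. Trefethen LN. Quantifying the ill-conditioning of analytic continuation. *BIT* 2020;60:901–915.
21. Berthet Q, Kanade V. Statistical windows in testing for the initial distribution of a reversible Markov chain. arXiv:1808.01857, 2018.
22. Ransford T. *Potential Theory in the Complex Plane.* Cambridge University Press, 1995.
23. Mörters P, Peres Y. *Brownian Motion.* Cambridge University Press, 2010.
24. Rudin W. *Real and Complex Analysis,* 3rd ed. McGraw-Hill, 1987.

## Appendix A. The spectrum and the weights

### A.1 The spectrum

Since $\|H\|\le1$, we have $B(\zeta)\le1/(|\zeta|-1)$ for $|\zeta|>1$. If $B(\zeta)<\infty$ and $|\zeta'-\zeta|B(\zeta)<1$, the Neumann series gives
$$
B(\zeta')\le\frac{B(\zeta)}{1-|\zeta'-\zeta|B(\zeta)}.
$$
Hence $E$ is a compact subset of the closed unit disc, $B$ is locally bounded off $E$, and $B(\zeta)\ge1/\operatorname{dist}(\zeta,E)$. The inert kernel gives $1\in E$. Because kernels are real, $E$ is symmetric about the real axis.

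**Lemma A1.** *For $w\in\partial E$ and $\varepsilon>0$, there are $H\in\mathcal H$ and $\phi$ with $\|\phi\|=1$ and $\|H\phi-w\phi\|\le\varepsilon$.*

*Proof.* Choose $\zeta\notin E$ with $|\zeta-w|\le\varepsilon/3$. Since $B(\zeta)\ge1/|\zeta-w|$, there are $H\in\mathcal H$ and $\phi$ with $\|\phi\|=1$ and $\|(\zeta-H)\phi\|\le2|\zeta-w|$. The triangle inequality completes the proof. ∎

### A.2 Duality

For a nonempty compact set $A\subset\mathbb C$ and $0<\delta\le1$, write $P_c(w)=\sum_{s=1}^Jc_sw^s$ and
$$
m(A,J,\delta)=\min_{c\in\mathbb C^J}\Big\{\max_{w\in A}|1-P_c(w)|+\delta\sum_{s=1}^J|c_s|\Big\}.
$$
If $A$ is symmetric about the real axis, replacing $c$ by its real part does not increase the objective, so the minimizer may be taken real.

**Lemma A2.** *There are finitely many points $w_i\in A$, probabilities $p_i$ summing to 1, and complex numbers $\theta_i$ of modulus 1 such that*
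$$
\sum_ip_i\theta_i=m(A,J,\delta),\qquad\Big|\sum_ip_i\theta_iw_i^s\Big|\le\delta\quad(1\le s\le J).
$$

*Proof.* Give $C(A)\times\mathbb C^J$ the norm $\|f\|_\infty+\delta\|c\|_1$. Then $m(A,J,\delta)$ is the distance from $(1,0)$ to the subspace $\{(P_c,c)\}$. By the Hahn–Banach theorem, some functional of norm at most 1 vanishes on the subspace and equals this distance at $(1,0)$.

By the Riesz representation theorem, the functional is a pair $(\mu,t)$, where $\mu$ is a complex measure of total variation at most 1 and $|t_s|\le\delta$. Thus $\mu(A)=m(A,J,\delta)$ and $\int w^s\,d\mu=-t_s$.

The vector $(\int w^s\,d\mu)_{s=0}^J$ lies in the closed convex hull of the compact set $\{\theta(1,w,\ldots,w^J):|\theta|=1,\ w\in A\}$. In finite dimensions, the convex hull of a compact set is closed. The vector is therefore a finite convex combination of such points. ∎

### A.3 Bounds on the convex program

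We use the two-constants theorem [22, Section 4.3], with harmonic measure expressed through Brownian motion [23]. Let $\Omega$ be a bounded open set containing 0, and let $g$ be analytic on $\Omega$ and continuous on its closure. Suppose $|g|\le\alpha_1$ on a Borel part of the boundary through which Brownian motion started at 0 exits with probability $\omega$, and $|g|\le\alpha_2$ on the rest. Then $|g(0)|\le\alpha_1^\omega\alpha_2^{1-\omega}$.

**Lemma A3.** *For every $J$, $m(\partial E,J,\delta)=m(E,J,\delta)\ge(\delta/2)^\gamma$.*

*Proof.* The equality follows from the maximum principle. Fix $c$, and let $x=\max_E|1-P_c|$ and $v=x+\delta\|c\|_1$. If $0\in E$, then $v\ge1$ and we are done.

Otherwise, note that $1\in E$ implies $1\le x+\|c\|_1$. On the unit circle, therefore,
$$
|1-P_c|\le1+\|c\|_1\le x+2\|c\|_1\le2v/\delta.
$$
Apply the two-constants theorem to $1-P_c$ on the open unit disc with $E$ removed. It gives $1\le(2v/\delta)^\gamma v^{1-\gamma}$, which is the claim. ∎

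For $0<\eta\le1$, let $\gamma_\eta$ be the probability that Brownian motion started at 0 reaches the circle of radius $1+3\eta$ without touching $E_{2\eta}$. Let $q=(1+\eta)/(1+3\eta)$.

**Lemma A4.** *We have $\liminf_{\eta\to0}\gamma_\eta\ge\gamma$. If $\gamma_\eta>0$ and $q^J\le\delta$, then*
$$
m(E_\eta,J,\delta)\le(2/\eta)\,\delta^{\gamma_\eta}.
$$

*Proof.* Consider a path that reaches the unit circle without touching $E$. Almost surely, it visits the exterior of the closed disc at times arbitrarily soon afterward. Because $E$ is closed, the path reaches some radius greater than 1 while staying a positive distance from $E$. It is then counted in $\gamma_\eta$ for all small $\eta$, and Fatou's lemma gives the first claim.

For the second, apply Lemma A2 with $A=E_\eta$ and set
$$
g(\zeta)=\sum_ip_i\theta_i\frac{w_i}{\zeta-w_i}.
$$
Since $\gamma_\eta>0$, we have $0\notin E_{2\eta}$, and $g(0)=-m(E_\eta,J,\delta)$. Wherever $\operatorname{dist}(\zeta,E)\ge2\eta$, we have $|g|\le(1+\eta)/\eta\le2/\eta$. On the circle $|\zeta|=1+3\eta$, expanding in powers of $1/\zeta$ gives
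$$
|g(\zeta)|\le\delta\sum_{s=1}^J(1+3\eta)^{-s}+\sum_{s>J}q^s\le\frac\delta{3\eta}+\frac{q^J}\eta\le\frac{2\delta}\eta.
$$
Apply the two-constants theorem on $\{|\zeta|<1+3\eta\}\setminus E_{2\eta}$. ∎

## Appendix B. Identification and estimation when $\gamma>0$

We treat any $K\ge1$; taking $K=1$ gives the results of Section 4. Given $\gamma'<\gamma$, use Lemma A4 to fix $\eta$ with $\gamma_\eta>\max(\gamma',0)$.

### B.1 Identification via the signed g-formula

Fix $y$. For $\zeta\notin E$, define the analytic function
$$
g(\zeta)=\nu\,H_1(\zeta-H_1)^{-1}Q_1\cdots H_K(\zeta-H_K)^{-1}Q_K1_y.
$$
It satisfies $|g(\zeta)|\le B(\zeta)^K$. Since $0\notin E$, each factor $H_k(\zeta-H_k)^{-1}$ equals $-I$ at $\zeta=0$. Hence
$$
g(0)=(-1)^KF(y).
$$
For $|\zeta|>1$, each such factor equals $\sum_{j\ge1}H_k^j\zeta^{-j}$. Hence
$$
g(\zeta)=\sum_{s\ge1}h_s\zeta^{-s},\qquad h_s=\sum_{\bar j:\ j_k\ge1,\ |\bar j|=s}F_{\bar j}(y).
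$$
The behavior of $g$ near infinity is thus determined by the feasible schedules, and its value at the origin is the target.

Let $V=\{\zeta:\operatorname{dist}(\zeta,E)<\eta\}$. There is a cycle $\Gamma$ in $V\setminus E$ with winding number 1 about each point of $E$ and 0 about each point outside $V$ [24, proof of Theorem 13.5]. A large circle minus $\Gamma$ has winding number 0 about each point of $E$, and winding number 1 about the origin. Cauchy's theorem and formula [24, Theorem 10.35] therefore give
$$
\frac1{2\pi i}\int_\Gamma g(\zeta)\zeta^{s-1}d\zeta=h_s\quad(s\ge1),\qquad\frac1{2\pi i}\int_\Gamma\frac{g(\zeta)}\zeta\,d\zeta=-g(0).
$$
Consequently, for any weights $c$,
$$
\sum_{s=1}^Jc_sh_s+(-1)^KF(y)=\frac1{2\pi i}\int_\Gamma g(\zeta)\,\frac{P_c(\zeta)-1}\zeta\,d\zeta.
$$
On $\Gamma$ we have $|\zeta|\ge\eta$, and $B$ is bounded. Therefore
$$
\Big|F(y)-(-1)^{K+1}\sum_{s=1}^Jc_sh_s\Big|\le C_1\max_{E_\eta}|1-P_c|, \tag{7}
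$$
where $C_1=\operatorname{length}(\Gamma)\max_\Gamma B^K/(2\pi\eta)$ depends only on $\mathcal H$, $\eta$, and $K$.

Take $c$ to attain $m(E_\eta,J,q^J)$. By Lemma A4, the right side of (7) is at most $(2C_1/\eta)\,q^{\gamma_\eta J}$. This proves Theorem 1(a) and its counterpart in Theorem 3.

### B.2 Estimation via inverse probability weighting

Set $\delta=n^{-1/2}$, and let $J$ be the least integer with $J\ge K$ and $q^J\le\delta$. Then $J=O(\log n)$. Let $c$ attain $m=m(E_\eta,J,\delta)$, which is program (4).

There are $\binom{s-1}{K-1}\le J^{K-1}$ feasible schedules with total $s\le J$. Summing over feasible schedules,
$$
L:=\sum_{|\bar j|\le J}|c_{|\bar j|}|\le J^{K-1}m\sqrt n.
$$
Assign schedule $\bar j$ with probability $|c_{|\bar j|}|/L$, and give an individual assigned to it the weight $W=(-1)^{K+1}L\operatorname{sign}(c_{|\bar j|})$. If $L=0$, use any feasible schedule and $W=0$. Define
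$$
\widehat F(y)=\frac1n\sum_{i=1}^nW_i\,I(S_i=1,\,Y_i\le y).
$$
Its expectation is (6), so by (7) its bias is at most $C_1m$, uniformly in $y$.

For the random error, symmetrization gives
$$
\mathrm E\sup_y|\widehat F(y)-\mathrm E\widehat F(y)|\le\frac2n\,\mathrm E\sup_y\Big|\sum_i\sigma_iW_i\,I(S_i=1,\,Y_i\le y)\Big|,
$$
where the $\sigma_i$ are independent random signs. Condition on the data and order the completers by outcome. The supremum is then at most the maximal absolute partial sum of a martingale with at most $n$ increments, each bounded by $L$. By Doob's inequality, its expectation is at most $2L\sqrt n$. Combining these bounds with Lemma A4,
$$
\mathrm E\sup_y|\widehat F(y)-F(y)|\le(C_1+4J^{K-1})\,m\le(C_1+4J^{K-1})\frac2\eta\,n^{-\gamma_\eta/2}.
$$
Since $\gamma_\eta>\gamma'$ and $J=O(\log n)$, the upper bounds in Theorems 2(b) and 3 follow. ∎

## Appendix C. Lower bounds

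Fix a design, and let $J$ bound its number of contacts per individual. Take $0<\kappa<1$, $0<\delta\le\kappa/4$, and $0<\varepsilon\le\delta/(J+1)$.

### C.1 Two populations

Apply Lemma A2 to $A=\partial E$, obtaining $w_i$, $p_i$, and $\theta_i$. By Lemma A3, $\sum_ip_i\theta_i\ge(\delta/2)^\gamma$.

By Lemma A1, choose $H^{(i)}\in\mathcal H$ and $\phi_i$ with $\|\phi_i\|=1$ and $\|H^{(i)}\phi_i-w_i\phi_i\|\le\varepsilon$. Choose a state $u_i$ with $|\phi_i(u_i)|\ge1-\varepsilon$. After multiplying $\phi_i$ by a constant of modulus 1, we have $|\phi_i(u_i)-\theta_i|\le\varepsilon$. Because $\|H^{(i)}\|\le1$ and $|w_i|\le1$, telescoping gives
$$
\big|(H^{(i)})^s\phi_i(u_i)-\theta_iw_i^s\big|\le(s+1)\varepsilon\qquad(s\ge0).
$$

Let $H\in\mathcal H$ be the disjoint union of the $H^{(i)}$ and the inert kernel. Let $\nu$ put mass $(1-\kappa)p_i$ on $u_i$ and mass $\kappa$ on the inert state. Let $\phi$ equal $\operatorname{Re}\phi_i$ on the $i$th component and 0 on the inert state. Then $|\phi|\le1$, and for $1\le s\le J$,
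$$
\nu\phi\ge(1-\kappa)\{(\delta/2)^\gamma-\varepsilon\},\qquad|\nu H^s\phi|\le2\delta,\qquad\nu H^s1\ge\kappa. \tag{8}
$$

Define two populations, labeled $+$ and $-$, that share $\nu$ and $H$. In each, $Y$ is binary and equals 1 with probability $\{1\pm\phi(u)\}/2$, where $u$ is the state after the contacts. If $K>1$, use $H$ at the first stage and let $Q_1$ draw this binary value. Later stages carry the value forward using the identity kernel on two states, which belongs to $\mathcal H$.

The two values of $F(0)$ differ by $\nu\phi$. For any feasible schedule with at most $J$ contacts, the two observable functions $F_{\bar j}$ differ by at most $2\delta$. When $\gamma=0$, taking $\kappa$, $\delta$, and $\varepsilon$ small proves Theorem 1(b) for every $K$.

### C.2 Risk under any design

The two populations have the same mechanism for leaving the trial. Scheduling decisions depend only on past observations and external randomization. Thus, given the observed past, the outcome of an individual who completed $s$ first-stage contacts is Bernoulli with mean $1/2\pm x_s$. By (8),
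$$
|x_s|=\frac{|\nu H^s\phi|}{2\,\nu H^s1}\le\frac\delta\kappa\le\frac14.
$$
The Kullback–Leibler divergence between these two Bernoulli laws is at most their $\chi^2$ divergence, which is
$$
\frac{4x_s^2}{1/4-x_s^2}\le\frac{64}3\,\frac{\delta^2}{\kappa^2}.
$$
At most $n$ outcomes are observed. By the chain rule and Pinsker's inequality, the laws of the entire data are within total variation distance $4\sqrt n\,\delta/\kappa$.

For any estimator, the sum of the two expected absolute errors at $y=0$ is at least $\nu\phi$ times one minus this distance. Take $4\sqrt n\,\delta\le\kappa$ and let $\varepsilon\to0$. The resulting bound does not involve $J$, so
$$
\mathcal R_n\ge\frac{1-\kappa}2\Big(\frac\delta2\Big)^\gamma\Big(1-\frac{4\sqrt n\,\delta}\kappa\Big).
$$

If $\gamma=0$, let $\delta\to0$ and then $\kappa\to0$ to obtain $\mathcal R_n\ge1/2$. The constant estimator attains this value. If $\gamma>0$, take $\kappa=1/2$ and $\delta=1/(16\sqrt n)$ to obtain
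$$
\mathcal R_n\ge\tfrac18(32\sqrt n)^{-\gamma}\ge n^{-\gamma/2}/256.
$$
This completes the proofs of Theorems 2 and 3. ∎

## Appendix D. Calculations for specific classes

Each class in Section 5 that is defined by a condition on $H$ contains the inert kernel and is closed under finite disjoint unions. We compute $\gamma$ using the conformal invariance of Brownian exit probabilities [23]. The map $\xi=(1+w)/(1-w)$ sends the unit disc to the right half-plane and the origin to 1.

**Selection and a bounded number of changes.** Let $\zeta\notin[p,1]$ and $\Delta=\operatorname{dist}(\zeta,[p,1])$. Because $G$ is nonnegative, $|(\zeta-a)^{-1}G\phi|\le\Delta^{-1}G|\phi|$ pointwise. Hence $G^{M+1}=0$ implies $\{(\zeta-a)^{-1}G\}^{M+1}=0$, and
$$
(\zeta-H)^{-1}=\sum_{i=0}^M\{(\zeta-a)^{-1}G\}^i(\zeta-a)^{-1}.
$$
The norm of this sum is at most $\sum_{i=0}^M\Delta^{-i-1}$, so $E\subset[p,1]$. Kernels with one state give the reverse inclusion.

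The map $\xi$ sends $[p,1)$ to $[\alpha,\infty)$, where $\alpha=(1+p)/(1-p)$. Follow it by $\xi\mapsto\{\xi^2/(\alpha^2-\xi^2)\}^{1/2}$. The composition maps the slit disc onto the right half-plane, the unit circle to the segment $(-i,i)$, and the origin to $(\alpha^2-1)^{-1/2}$. The exit distribution from a half-plane is Cauchy, so
$$
\gamma=\frac2\pi\arctan\sqrt{\alpha^2-1}=\frac2\pi\arctan\frac{2\sqrt p}{1-p}=\frac4\pi\arctan\sqrt p.
$$

**An unlimited number of changes.** The inequalities $a+b\le1$ and $a-b\ge d$ imply $|a-(1+d)/2|+b\le(1-d)/2$. Thus
$$
\Big\|H-\frac{1+d}2I\Big\|\le\frac{1-d}2, \tag{9}
$$
and $E$ lies in the stated disc. For the reverse inclusion, consider the chain on $\{0,1,2,\ldots\}$ that stays put with probability $(1+d)/2$ and otherwise moves up by one. For $|t|\le1$, the function $u\mapsto t^u$ is an eigenfunction with eigenvalue $(1+d)/2+t(1-d)/2$. These eigenvalues fill the disc.

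The map $\xi$ sends the region between the two circles to the strip $0<\operatorname{Re}\xi<(1+d)/(1-d)$. Starting from 1, Brownian motion exits on the left with probability $1-(1-d)/(1+d)=2d/(1+d)$.

**Proof of Proposition 1.** By the binomial theorem, the expression inside the absolute value equals
$$
\nu\Big(I-\frac2{1+d}H\Big)^JQ\Big(1_y-\frac12\Big).
$$
By (9), its absolute value is at most $\rho^J/2$.

For sharpness, start the chain above at 0. Let $\phi(u)=(-1)^u\rho^{J-u}$ for $u\le J$, and $\phi(u)=0$ otherwise. For $1\le j\le J$,
$$
H^j\phi(0)=\rho^J\Big(\frac{1+d}2-\frac{1-d}{2\rho}\Big)^j=0.
$$
Let $Y$ be binary with mean $(1\pm\phi)/2$. In both populations nobody leaves, and every observed outcome is a fair coin. Their values of $F(0)$ differ by $\phi(0)=\rho^J$. ∎

**Changes that accumulate during a contact.** Let $D=\{e^{\lambda(t-1)}:|t|\le1\}$. For $\zeta\notin D$, the function $t\mapsto\{\zeta-e^{\lambda(t-1)}\}^{-1}$ is analytic near the closed unit disc, so its Taylor coefficients are absolutely summable. Substituting $T$ for $t$ gives an inverse of $\zeta-H$ whose norm is bounded uniformly in $T$. Hence $E\subset D$. Taking $T$ to be the shift on $\{0,1,2,\ldots\}$, with eigenfunctions $u\mapsto t^u$, gives $E=D$.

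If $\lambda<\pi$, then $D$ does not meet $(-\infty,0]$, so $\gamma>0$. If $\lambda\ge\pi$, the points $t=i\theta/\lambda$ with $|\theta|\le\pi$ show that $D$ contains the circle of radius $e^{-\lambda}$ about the origin, so $\gamma=0$.

**Stability.** Fix $\eta$. The function $B$ is bounded on $\{\zeta:\operatorname{dist}(\zeta,E)\ge2\eta\}$, say by $B_\eta$. If $\varepsilon B_\eta\le1/2$, the Neumann series bounds the resolvents of the enlarged class by $2B_\eta$ on that set. The enlarged spectrum therefore contains $E$ and lies within $E_{2\eta}$. Its escape probability lies between $\gamma_\eta$ and $\gamma$, and Lemma A4 gives the claimed convergence.
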